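\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{paralist}

\newcommand{\INDEX}{\ensuremath{\mathtt{INDEX}}}
\newcommand{\ELEM}{\ensuremath{\mathtt{ELEM}}}
\newcommand{\ARRAY}{\ensuremath{\mathtt{ARRAY}}}
\newcommand{\APF}{\ensuremath{\mathcal{APF}^{<}}}
\newcommand{\NEXP}{\textsc{NExpTime}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ui}{\underline i}
\newcommand{\uj}{\underline j}
\newcommand{\ut}{\underline t}
\newcommand{\uz}{\underline z}
\newcommand{\ud}{\underline d}
\newcommand{\Lim}{\operatorname{Lim}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ar}{\operatorname{ar}}
\newcommand{\eop}{\hfill$\dashv$}

\begin{document}
\title{Satisfiability for Array Properties\\ with Strict Index Guards}
\author{Claude}
\date{Autonomous unpublished manuscript}
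\titlerunning{Array Properties with Strict Index Guards}
\institute{}
\maketitle

\begin{abstract}
In the array property fragment of Bradley, Manna and Sipma, two universally quantified indexes may be compared by $\leq$ but not by $<$, so one cannot say that the entries of an array are pairwise distinct. They asked whether satisfiability remains decidable without this restriction. The answer is known to be negative for some theory of elements, and it is negative if indexes can be stored as elements. We show that it is positive when the elements form a sort of their own and carry linear arithmetic (integer, real or mixed), possibly with free function symbols. For arrays of any dimension and any number of quantified indexes, satisfiability is \NEXP-complete. Finite instantiation is incomplete for the extended fragment. Our procedure rests instead on an analysis of how the solutions of a linear system grow along an infinite chain of indexes.
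\end{abstract}

\section{Introduction}\label{sec:intro}

The verification conditions of array programs usually contain universal quantifiers over indexes. Heuristic instantiation often proves the valid ones, but it may fail to recognize that an annotation is wrong; for this reason, decidable quantified fragments have received steady attention. The best known of them is the \emph{array property fragment} of Bradley, Manna and Sipma~\cite{BMS06}. It consists of the Boolean combinations of formulae
\[
\forall \ui\;\bigl(\varphi_I(\ui)\to\varphi_V(\ui)\bigr),
\]
where the \emph{value constraint} $\varphi_V$ uses the variables $\ui$ only to read arrays, and the \emph{index guard} $\varphi_I$ is a \emph{positive} combination of comparisons $\leq$, $=$ among these variables and terms not containing them. Arrays are indexed by the integers and may have several dimensions.

Because guards are positive, the fragment can express that an array is sorted, but it cannot express
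\begin{equation}\label{eq:unique}
\forall i,j\;(i<j\to a[i]\neq a[j]).
\end{equation}
Strict sortedness, mutual exclusion, and positivity of a distance matrix outside its diagonal are excluded for the same reason. Such properties are needed even for very small programs, like the one in Figure~\ref{fig:stamp}.

\begin{figure}[t]
\centering
\begin{tabular}{|l|l|}
\hline
\begin{minipage}{.34\textwidth}
\smallskip
\texttt{I=0;}\\
\texttt{while (I<N) \{}\\
\hspace*{1em}\texttt{t=later(t);}\\
\hspace*{1em}\texttt{a[I]=t; I++;}\\
\texttt{\}}
\smallskip
\end{minipage}
&
\begin{minipage}{.58\textwidth}
\smallskip
Postcondition:\\
\hspace*{1em}$\forall i,j\,(0\leq i<j<N\to a[i]\neq a[j])$\\[1mm]
Invariant:\\
\hspace*{1em}$\forall i,j\,(0\leq i<j<I\to a[i]<a[j])~\wedge$\\
\hspace*{1em}$\forall i\,(0\leq i<I\to a[i]\leq t)$
\smallskip
\end{minipage}\\
\hline
\end{tabular}
\caption{Assigning time stamps; \texttt{later(t)} returns any value greater than \texttt{t}.}\label{fig:stamp}
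\end{figure}

In~\cite{BMS06} several extensions of the fragment are proved undecidable and one is left open: allowing $<$, or equivalently negation, in the guards. Bradley~\cite{Bra07} (see also~\cite[Ch.~11]{BM07}) later showed that there is a theory of elements for which this extension is undecidable. Undecidability also arises easily if indexes and elements are the same integers (see Section~\ref{sec:other}). These facts do not answer the question for the most common elements, namely numbers, when they are kept in a sort different from that of the indexes. To our knowledge, neither a decision procedure nor an undecidability proof was available in this case.

We prove that \emph{the array property fragment with strict guards is decidable, and in fact \NEXP-complete, over linear integer-real arithmetic with free function symbols} (Theorem~\ref{thm:main}). There is no restriction on the dimension of the arrays, on the number or range of the quantified indexes, or on the Boolean structure of the value constraints. The separation of the two sorts is necessary: a single equation between an index and an element restores undecidability.

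The procedure of~\cite{BMS06} and its refinements~\cite{GdM09,HVW17} replace each quantifier by finitely many instances, and then extend a model of the instances by repeating entries. Strict guards forbid the repetition, and no better choice of instances can help. Indeed, the formula
\begin{equation}\label{eq:descent}
\forall i,j\;\bigl(0\leq i<j\to 0\leq a[j]\leq a[i]-1\bigr)
\end{equation}
is unsatisfiable, although every finite set of its instances is satisfiable.

Earlier positive results cover parts of the extended fragment. Particular axioms, such as injectivity or strict monotonicity, are treated in~\cite{GNRZ07,IJS08}. Richer guards are allowed in~\cite{HIV08}, where value constraints are difference bounds without disjunction, and in~\cite{ZHW14}, where the elements are bounded. Flat array properties~\cite{AGS14} do not compare the entries at two quantified indexes. Order constraints between quantified real variables are handled by a Ramsey argument in~\cite{Voi17}, for free predicates only. The closest work concerns \emph{Ramsey quantifiers}, which assert that a definable graph has an infinite clique. They can be eliminated in linear arithmetic~\cite{SS82,DI02,BGLZ24}, and this decides unbounded properties of one-dimensional arrays with two quantified indexes, like~\eqref{eq:unique} and~\eqref{eq:descent}. From~\cite{BGLZ24} we take the separation of integer and fractional parts, and the description of a solution by a constant, a diverging and a vanishing component. In higher dimension these components are no longer vectors: they are themselves families of unknowns subject to unboundedly many constraints, and most of our work goes into deciding whether they exist.

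Section~\ref{sec:prelim} collects the tools we use, and Section~\ref{sec:fragment} defines the fragment and outlines the proof. Sections~\ref{sec:finite} and~\ref{sec:infinite} study linear systems over finite chains and over $\N$. Section~\ref{sec:sat} proves the main theorem, and Section~\ref{sec:other} examines its hypotheses. The proofs of three lemmas and of the lower bound are in Appendix~\ref{sec:app}.

\section{Formal Preliminaries}\label{sec:prelim}

Numbers are written in binary. We put $\N=\{0,1,\dots\}$ and $[w]=\{1,\dots,w\}$.

\paragraph{Chains.}
A \emph{chain} is a linearly ordered set $I$, and $[I]^k$ is the set of its $k$-element subsets. The elements of $T\in[I]^w$ are written $T_1<\dots<T_w$. For a set of \emph{positions} $P\subseteq[w]$ we put $T_P=\{T_p\mid p\in P\}$. By Ramsey's theorem~\cite{Ram30}, given finitely many finite colorings of sets $[\N]^k$, there is an infinite $X\subseteq\N$ such that each coloring is constant on the corresponding $[X]^k$.

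\paragraph{Linear systems.}
We use the following facts; see~\cite{Sch86} for the first three.
\begin{compactenum}
\item[(L1)] A finite system of linear equations and strict inequalities with rational coefficients has a rational solution if it has a real one. This can be tested in polynomial time. Solvability in the integers is in NP.
\item[(L2)] (Motzkin.) Let $e_j,g_i$ be finitely many vectors in a rational vector space. If no linear functional is zero on all the $e_j$ and positive on all the $g_i$, then $\sum_i\mu_ig_i+\sum_j\nu_je_j=0$ for some rationals $\nu_j$ and $\mu_i\geq0$, with the $\mu_i$ not all zero.
\item[(L3)] A finite system of linear equations with integer coefficients is solvable in $\Z$ if it is solvable modulo every positive integer.
\item[(L4)] (Pottier~\cite{Pot91}.) Let $Ag=b$ be a system of $m$ equations with integer coefficients, and let $\kappa$ be the largest $\ell_1$-norm of a row of $(A\mid b)$. The componentwise minimal solutions in natural numbers have entries at most $(1+\kappa)^m$.
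\end{compactenum}

\paragraph{Cones and automorphisms.}
A \emph{cone} in a rational vector space $V$ is a set $\Gamma$ closed under sums and nonnegative multiples and such that $\Gamma\cup-\Gamma=V$. It induces a total preorder, $u\geq v$ iff $u-v\in\Gamma$, with strict part $>$ and absolute value $|u|$. We write $u\preceq v$ if $|u|\leq n|v|$ for some $n\in\N$. This is again a total preorder, with strict part $\prec$ and equivalence $\sim$. Notice that $u\prec v$ implies $u+v\sim v$, and that a sum of positive vectors is $\sim$ to its largest summand.

For finite $K\subseteq\Q$, let $H_K$ be the group of the order automorphisms of $\Q$ that fix $K$ pointwise, with the topology of pointwise convergence ($\Q$ being discrete).

\begin{theorem}[Pestov~\cite{Pes98}]\label{thm:pestov}
Every continuous action of $H_K$ on a nonempty compact Hausdorff space has a fixed point.
\end{theorem}
The statement in~\cite{Pes98} is for $K=\emptyset$. The general case follows because $H_K$ is a product of $|K|+1$ copies of $H_\emptyset$, and each factor acts on the compact set of points fixed by the previous ones.

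\paragraph{Iterated limits.}
Take the limit along a nonprincipal ultrafilter on bounded real sequences, and extend it to a linear map $\Lim:\R^\N\to\R$. The value of $\Lim$ does not depend on finitely many terms, and on a bounded sequence it lies between the infimum and the supremum. For $F:[\N]^k\to\R$ and $A\subseteq\N$ with $|A|\leq k$, define
\[
\widetilde F(A)=F(A)\ \text{ if }|A|=k,\qquad
\widetilde F(A)=\Lim_n\widetilde F(A\cup\{n\})\ \text{ if }|A|<k .
\]
The map $F\mapsto\widetilde F$ is linear, and it ignores dummy arguments:

\begin{lemma}\label{lem:limits}
Let $F:[\N]^k\to\R$, let $P\subseteq[w]$ have $k$ elements, and put $F'(T)=F(T_P)$ for $T\in[\N]^w$. Then $\widetilde{F'}(B)=\widetilde F(B_{P\cap[j]})$ for all $j\leq w$ and $B\in[\N]^j$.
\end{lemma}

\section{Arrays with Strict Guards}\label{sec:fragment}

The sort \INDEX\ is interpreted as $\Z$, the sort \ELEM\ as $\R$, and the sort $\ARRAY_k$ as the set of all functions $\Z^k\to\R$.
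\begin{compactenum}
\item[-] \emph{Index terms} are integer linear combinations of index variables and $1$.
\item[-] \emph{Element terms} are built from element variables, $1$ and reads $a[\ut]$ by addition, multiplication by integers, the floor $\lfloor\cdot\rfloor$, and free function symbols of sort $\ELEM^n\to\ELEM$. Here $a$ is an array term and $\ut$ is a tuple of index terms.
\item[-] \emph{Array terms} are built from array variables by writes $wr(a,\ut,e)$.
\end{compactenum}
An atom is an inequality $s\leq t$ between two index terms or between two element terms. The connectives are $\wedge,\vee,\neg$; the symbols $<,=,\neq,\to$ are abbreviations. Integer elements are obtained by applying the floor to all element variables, reads and applications of free symbols.

\begin{definition}\label{def:apf}
An \emph{array property} is a formula $\forall\ui\,\psi$, where $\ui$ is a possibly empty tuple of index variables and $\psi$ is quantifier-free, such that no array term contains a variable of $\ui$, and each occurrence of such a variable is a whole side of an index atom or a whole index argument of a read. The fragment $\APF$ consists of the Boolean combinations of array properties.
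\end{definition}

A formula is \emph{satisfiable} if it is true for some values of its free variables and free function symbols. Guards need no separate grammar, since comparisons between indexes may occur anywhere in $\psi$, with either polarity. Equality of two arrays is itself an array property.

\subsection{Roadmap}

\subsubsection*{The algorithm.}
Array properties remain true when indexes are deleted and the remaining ones are renumbered. Hence the free index variables can be given values of exponential magnitude, and we guess them. Outside a finite window there remain two infinite rays of indexes, which we fold onto a single copy of $\N$. The problem now asks for numbers $x_S$, indexed by finite sets $S\subseteq\N$ of bounded size, satisfying the same linear constraints on every $w$-element subset of $\N$.

For each strict inequality we then guess the position of the index that governs its order of magnitude. This leaves ordinary finite linear systems, together with \emph{derived} systems that have to be solved over every \emph{finite} chain, and only in the rationals. Derived systems are decided by a recursion which, at each step, either removes some inequalities or pins down one more index.

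\subsubsection*{The proof.}
In both reductions, soundness comes from adding up partial solutions with very different weights. For completeness we must take an arbitrary solution apart. Over $\N$ we do this by iterated limits. Over finite chains we first obtain an invariant cone on the space of all linear expressions. The order of magnitude of an expression is then located at one of the indexes \emph{occurring in it}, so terms whose magnitude is located at $q$ cannot add up to something that does not mention $q$. This is exactly what Motzkin's theorem needs. The following sections present these steps in reverse order.

\section{Finite Chains}\label{sec:finite}

A \emph{chain signature} is a finite set of symbols $x$, each with an arity $\ar(x)\geq0$. Its \emph{unknowns} over a chain $I$ are the $x_S$ with $S\in[I]^{\ar(x)}$. A \emph{form} of width $w$, and its \emph{instance} at $T\in[I]^w$, are expressions
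\[
c=\sum_{x,P}\lambda_{x,P}\,x_P,\qquad c_T=\sum_{x,P}\lambda_{x,P}\,x_{T_P},
\]
where $\lambda_{x,P}\in\Z$ and $P$ ranges over the subsets of $[w]$ of size $\ar(x)$. An \emph{assignment} over $I$ gives real values to the unknowns and is extended by linearity.

\begin{definition}
A \emph{system} is a pair $(E,G)$ of finite sets of forms; its width is the largest width of these forms. A \emph{solution} over $I$ is an assignment which is zero on all instances of forms in $E$ and positive on all instances of forms in $G$. The system is \emph{feasible} if it has a solution over every finite chain.
\end{definition}

Feasibility is dual to nonnegative rational solvability of linear equations with ordered data, which is studied in~\cite{HL18} for arity one and also in the recent preprint~\cite{Cont26}; for unordered data see~\cite{GHL23}. We give a direct algorithm with the time bound that we need. The use of Theorem~\ref{thm:pestov} to make a solution invariant follows~\cite{KKOT15}, where the set of values is finite.

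The recursion requires a more general notion. An \emph{$r$-marked form} is a pair $(c,R)$, where $R$ is a set of $r$ positions of $c$. An \emph{$r$-system} is a pair $(E,G)$ of finite sets of $r$-marked forms. Let $K\in[I]^r$.
\begin{compactenum}
\item[-] The \emph{$K$-instances} of $(c,R)$ are the $c_T$ with $T_R=K$.
\item[-] An assignment is \emph{$K$-pinned} if it is zero on $x_S$ whenever $K\not\subseteq S$.
\item[-] A \emph{solution over $(I,K)$} is a $K$-pinned assignment which is zero on the $K$-instances from $E$ and positive on those from $G$.
\end{compactenum}
An $r$-system is \emph{feasible} if it has a solution over every $(I,K)$ with $I$ finite. Thus $0$-systems are just systems, and an $r$-system with $G=\emptyset$ is always feasible.

The set $K$ divides $I\setminus K$ into $r+1$ possibly empty intervals, called \emph{gaps} and numbered $0,\dots,r$. In the same way, $R$ divides the other positions of $c$ into gaps. A $K$-pinned assignment is \emph{uniform} if its value on $x_S$, for $S\supseteq K$, depends only on $x$ and on the set $R'$ of the positions that $K$ occupies in $S$. Call this value $\bar x_{R'}$. All $K$-instances of $(c,R)$ then have the same value, a linear expression in the $\bar x_{R'}$ which does not depend on $(I,K)$. We say that an $r$-system \emph{has a uniform solution} if the resulting finite system in the $\bar x_{R'}$ is solvable.

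The next lemma is a form of the known fact that canonical orderings of tuples are lexicographic, see e.g.~\cite{FG93}. A proof is in the Appendix.

\begin{lemma}\label{lem:lex}
Let $K\in[\Q]^r$, let $R\subseteq[w]$ have $r$ elements, and let $\sqsubseteq$ be an $H_K$-invariant total preorder on $\{T\in[\Q]^w\mid T_R=K\}$ with at least two classes. Then there are $p\in[w]\setminus R$ and an order $\lhd\in\{<,>\}$ such that $T_p\lhd T'_p$ implies $T\sqsubset T'$.
\end{lemma}

\begin{theorem}\label{thm:peel}
An $r$-system $(E,G)$ with $G\neq\emptyset$ is feasible iff $G$ is the disjoint union of sets $G'\neq\emptyset$ and $G''$ such that $(E,G'')$ is feasible and one of the following holds.
\begin{compactenum}
\item[{\rm(a)}] $(E\cup G'',G')$ has a uniform solution.
\item[{\rm(b)}] There are $g\in\{0,\dots,r\}$, an order $\lhd\in\{<,>\}$ and, for each $(c,R)\in G'$, a position $p(c,R)$ in gap $g$ of $R$, such that the following $(r+1)$-system $(E^*,G^*)$ is feasible:
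\begin{align*}
G^*=\{(c,R\cup\{p(c,R)\})\mid{}&(c,R)\in G'\},\\
E^*=\{(c,R\cup\{p\})\mid{}&p\text{ is in gap $g$ of $R$, and either }(c,R)\in E\cup G''\\
&\text{or }(c,R)\in G'\text{ and }p(c,R)\lhd p\}.
\end{align*}
\end{compactenum}
\end{theorem}

\begin{proof}
\emph{Sufficiency.} Fix $(I,K)$ with $I$ finite, and a solution $\beta$ of $(E,G'')$ over it. In case (a), add to $\beta$ a large multiple of the uniform solution.

In case (b), for each $q$ in gap $g$ of $K$ take a solution $\beta^q$ of $(E^*,G^*)$ over $(I,K\cup\{q\})$. Consider the $K$-pinned assignment $\beta+\sum_qM_q\beta^q$, and let $c_T$ be a $K$-instance of $(c,R)$. If $q\notin T$, then $\beta^q(c_T)=0$ because $\beta^q$ is pinned. If $q=T_p$, then $c_T$ is a $(K\cup\{q\})$-instance of $(c,R\cup\{p\})$. Hence, for $(c,R)\in E\cup G''$, all the $\beta^q$ vanish on $c_T$ and the constraint remains true. For $(c,R)\in G'$, the value $\beta^q(c_T)$ is positive at $q=T_{p(c,R)}$ and zero at all $\lhd$-later $q$. There are finitely many instances, so we obtain a solution by choosing the $M_q$ in $\lhd$-increasing order of $q$, each large enough with respect to the previous ones.

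\smallskip\noindent
\emph{Necessity.} Clearly $(E,G'')$ is feasible for every $G''\subseteq G$. Fix $K\in[\Q]^r$, and let $V$ be the rational vector space whose basis consists of the unknowns $x_S$ over $\Q$ with $S\supseteq K$. We view $K$-instances as vectors of $V$ by dropping the other unknowns. For $u\in V$, let $\supp(u)$ be the union of the sets $S$ such that some $x_S$ has a nonzero coefficient in $u$. The group $H_K$ acts on $V$ by $x_S\mapsto x_{h(S)}$, and it is transitive on the $K$-instances of each marked form.

Consider the cones $\Gamma\subseteq V$ that contain $\pm u$ for all $K$-instances $u$ from $E$, and omit $-u$ for all $K$-instances $u$ from $G$. They form a closed subset of $\{0,1\}^V$. Any finitely many of the defining conditions are satisfied by a cone $\{u\mid\beta(u)\geq0\}$, where $\beta$ is a solution over a large enough finite subchain, extended by zero. So this compact set is nonempty. The action of $H_K$ on it is continuous, because each vector is fixed by every automorphism that fixes its finite support. Theorem~\ref{thm:pestov} gives an invariant such cone; from now on $\leq$ and $\preceq$ on $V$ refer to it.

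Since $G$ is finite, there is $(c^\circ,R^\circ)\in G$ whose $K$-instances are $\preceq$-cofinal among all $K$-instances from $G$. We distinguish two cases.

\smallskip\noindent
\emph{Case 1: all $K$-instances of $(c^\circ,R^\circ)$ are $\sim$-equivalent.} Let $u_0$ be one of them. On the subspace $\{u\mid u\preceq u_0\}$ put $\rho(u)=\sup\{s\in\Q\mid su_0<u\}$. This map is $\Q$-linear and monotone, and it vanishes exactly when $u\prec u_0$. Extend it to a $\Q$-linear map $\rho:V\to\R$. Let $G'$ consist of the members of $G$ having a $K$-instance $\sim u_0$. Since $h(u_0)\sim u_0$ for all $h\in H_K$, all their $K$-instances are $\sim u_0$, and $\rho$ is positive on them. By cofinality, $\rho$ is zero on the $K$-instances from $E\cup G''$.

We claim that $\rho$ is constant on the $K$-instances of each $(c,R)\in G'$. The ratio
\[
\rho(c_{T'})/\rho(c_T)=\sup\{s\in\Q\mid s\,c_T<c_{T'}\}
\]
depends only on the $H_K$-orbit of $(T,T')$. Write $T\ll T'$ if, in each gap of $K$, all points of $T$ precede all points of $T'$. Such pairs form one orbit and so have one ratio $t>0$. A triple $T\ll T'\ll T''$ gives $t^2=t$, that is, $t=1$. Any two sets $T$ have a common $\ll$-upper bound, and the claim follows.

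It remains to make $\rho$ uniform. Choose an increasing sequence $d^g_0,d^g_1,\dots$ in each gap $g$ of $K$. For $R'\subseteq[k]$ of size $r$ and $A\in[\N]^{k-r}$, let $S(R',A)\in[\Q]^k$ have $K$ at the positions $R'$, and have $d^g_{A_l}$ at the $l$-th remaining position, where $g$ is the gap of that position. Put $\bar x_{R'}=\widetilde F(\emptyset)$, where $F(A)=\rho(x_{S(R',A)})$. By Lemma~\ref{lem:limits} and linearity, this uniform assignment gives to $(c,R)$ the iterated limit of $A\mapsto\rho(c_{S(R,A)})$. That function is zero for $(c,R)\in E\cup G''$ and a positive constant for $(c,R)\in G'$. Thus (a) holds.

\smallskip\noindent
\emph{Case 2: otherwise.} Lemma~\ref{lem:lex} gives $p^\circ$ and $\lhd$ such that $T_{p^\circ}\lhd T'_{p^\circ}$ implies $c^\circ_T\prec c^\circ_{T'}$. Let $g$ be the gap of $p^\circ$, and let $J\subseteq\Q$ be gap $g$ of $K$. Order $J$ by $\lhd$ and add to it a least element $\bot$ and a greatest element $\top$. For $u\in V$ put
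\[
D(u)=\{T_{p^\circ}\mid T_{R^\circ}=K,\ c^\circ_T\preceq u\}.
\]
This is an initial segment of $J$, invariant under $H_{K\cup\supp(u)}$. So it is empty, or it is all of $J$, or it has an endpoint in $\supp(u)$. Define the \emph{level} $\ell(u)$ to be $\bot$, $\top$, or that endpoint, respectively. Then $\ell$ commutes with $H_K$, it is monotone with respect to $\preceq$, and
\begin{equation}\label{eq:support}
\ell(u)\in J\quad\text{implies}\quad\ell(u)\in\supp(u).
\end{equation}
Moreover $\ell(c^\circ_T)=T_{p^\circ}$. The $K$-instances from $E$ have level $\bot$ and, by cofinality, no $K$-instance from $G$ has level $\top$.

Let $G'$ consist of the members of $G$ whose $K$-instances have level in $J$; it contains $(c^\circ,R^\circ)$. For $(c,R)\in G'$, by~\eqref{eq:support} and invariance, there is a position $p(c,R)$ in gap $g$ such that $\ell(c_T)=T_{p(c,R)}$ for all $K$-instances $c_T$.

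Suppose that the resulting $(E^*,G^*)$ is not feasible. Embedding a finite witness into $\Q$, we may assume that it has no solution over some $(I,K\cup\{q\})$, where $I\subseteq\Q$ is finite and $q\in J$. Apply (L2) to the $(K\cup\{q\})$-instances, projected onto the unknowns $x_S$ with $q\in S$. We get a vector
\[
u=\sum_i\mu_ig_i+\sum_j\nu_je_j\in V\qquad\text{with }q\notin\supp(u),
\]
where the first sum is nonempty, $\mu_i>0$, the $g_i$ are $(K\cup\{q\})$-instances from $G^*$, and the $e_j$ are $(K\cup\{q\})$-instances from $E^*$. By the definition of $G^*$, the $g_i$ are positive vectors of level $q$. By the definition of $E^*$, the $e_j$ have level $\lhd$-below $q$. Hence $e_j\prec g_i$ for all $i,j$, and $u$ is $\sim$ to the largest $g_i$. So $\ell(u)=q$, which contradicts~\eqref{eq:support}. Thus (b) holds. \eop
\end{proof}

\begin{corollary}\label{cor:feasible}
Feasibility of a system of size $n$ and width $w$ can be verified in nondeterministic time polynomial in $n$ and $2^w$.
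\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:peel} recursively, guessing the required data and accepting when $G=\emptyset$. An $r$-system with $m$ members in $G$ causes at most $m(w-r+1)$ calls with $G\neq\emptyset$. This follows by induction: case (b) needs $r<w$, and if $m'=|G'|\geq1$ and $m''=|G''|$, then
\[
1+m''(w-r+1)+m'(w-r)\leq m(w-r+1).
\]
Each call involves at most $n2^w$ marked forms and at most one test as in (L1). \eop
\end{proof}

\section{The Infinite Chain}\label{sec:infinite}

In this section all the given forms have width $w$. The signature contains a nullary symbol $\one$, and assignments over $\N$ must give it the value $1$. Notice that a solution over $\N$ remains a solution when it is restricted to an infinite subset, renumbered as $\N$.

For each symbol $x$ introduce a variable $\bar x$ (with $\bar\one=1$) and, for $1\leq j\leq\ar(x)$, a new symbol $x^j$ of arity $j-1$. For a form $c=\sum\lambda_{x,P}\,x_P$ and $j\in[w]$ put
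\[
\bar c=\sum_{x,P}\lambda_{x,P}\,\bar x,\qquad
\partial_jc=\sum_{x,\;P\ni j}\lambda_{x,P}\;x^{|P\cap[j]|}_{P\cap[j-1]} .
\]
The form $\partial_jc$ has width $j-1$. It describes what the $j$-th index contributes to $c$, as a function of the earlier indexes.

Given a system $\Sigma=(E,G)$ and a map $p:G\to\{0,\dots,w\}$, we define two \emph{derived systems}. In both, the forms required to be positive are the $\partial_{p(c)}c$ with $c\in G$ and $p(c)>0$. The forms required to vanish are all the $\partial_jc$ with $c\in E$, together with
\begin{compactenum}
\item[-] in $\Sigma^\uparrow_p$, the $\partial_jc$ with $c\in G$ and $j>p(c)$;
\item[-] in $\Sigma^\downarrow_p$, the $\partial_jc$ with $c\in G$ and $1\leq j<p(c)$.
\end{compactenum}

Two identities will be used. First, take values $\bar x$ and, for every $q\in\N$, a weight $M_q$ and an assignment $\beta^q$ for the new symbols over $\{0,\dots,q-1\}$. Define
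\begin{equation}\label{eq:build}
\alpha(x_S)=\bar x+\sum_{j=1}^{\ar(x)}M_{S_j}\,\beta^{S_j}\bigl(x^j_{S_{[j-1]}}\bigr).
\end{equation}
Collecting terms, we obtain
\begin{equation}\label{eq:sum}
\alpha(c_T)=\bar c+\sum_{j=1}^{w}M_{T_j}\,\beta^{T_j}\bigl((\partial_jc)_{T_{[j-1]}}\bigr),
\end{equation}
where the $j$-th summand depends only on $T_1,\dots,T_j$. Second, for any assignment $\alpha$ over $\N$, put $F_x(S)=\alpha(x_S)$ and $F_c(T)=\alpha(c_T)$. Lemma~\ref{lem:limits} gives
\begin{equation}\label{eq:lim}
\widetilde F_c(B)=\sum_{x,P}\lambda_{x,P}\,\widetilde F_x(B_{P\cap[j]})\qquad\text{for }B\in[\N]^j,\ j\leq w .
\end{equation}

\begin{lemma}\label{lem:int}
$\Sigma$ has an integer solution over $\N$ iff, for some $p$, the system $\Sigma^\uparrow_p$ is feasible and there are integers $\bar x$ such that $\bar c=0$ for $c\in E$, and $\bar c>0$ for $c\in G$ with $p(c)=0$.
\end{lemma}

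\begin{proof}
Assume the condition. Take solutions $\beta^q$ of $\Sigma^\uparrow_p$ over $\{0,\dots,q-1\}$; by (L1) and scaling, they can be taken integer. Define $\alpha$ by~\eqref{eq:build}. For $c\in E$, and for $c\in G$ with $p(c)=0$, we have $\alpha(c_T)=\bar c$. For the other $c\in G$, summand $p(c)$ in~\eqref{eq:sum} is a positive multiple of $M_q$, where $q=T_{p(c)}$. The later summands vanish, and the earlier ones involve only weights $M_{q'}$ with $q'<q$. For each $q$ there are finitely many choices of $T_1<\dots<T_{p(c)}=q$. So we can choose positive integers $M_0,M_1,\dots$, one after the other, making all these values positive.

Conversely, let $\alpha$ be an integer solution. We first make it canonical in the style of~\cite{ER50}. For $c\in G$ and $j\in[w]$, color $U\in[\N]^{w+1}$ by the sign of
\[
F_c(U\setminus\{U_j\})-F_c(U\setminus\{U_{j+1}\}).
\]
By Ramsey's theorem we may assume that these colorings are constant. So moving the $j$-th point of $T$ to the right, without reaching the next point, always raises $F_c$, always lowers it, or never changes it. Let $p(c)$ be the largest $j$ for which it changes $F_c$, and $0$ if there is none.

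Then $F_c(T)$ depends only on $T_{[p(c)]}$: two sets that agree there can be made equal by moving their later points far to the right, starting from the last one. If $p(c)>0$ and the earlier points are fixed, $F_c$ is a strictly monotone function of $T_{p(c)}$. Its values are positive integers, so it is strictly \emph{increasing}.

Given $n$, define an assignment over $\{0,\dots,n-1\}$ by
\[
\beta(x^j_A)=\widetilde F_x(A\cup\{n+1\})-\widetilde F_x(A\cup\{n\}).
\]
In~\eqref{eq:lim} the terms with $j\notin P$ do not depend on $B_j$. Therefore, for every $B\subseteq\{0,\dots,n-1\}$ of size $j-1$,
\[
\beta\bigl((\partial_jc)_B\bigr)=\widetilde F_c(B\cup\{n+1\})-\widetilde F_c(B\cup\{n\}).
\]
This is zero for $c\in E$. For $c\in G$ and $j\geq p(c)$ the limits on the right are limits of constants, and the difference is zero if $j>p(c)$ and positive if $j=p(c)$. Hence $\Sigma^\uparrow_p$ is feasible.

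Finally, for $c\in E$, and for $c\in G$ with $p(c)=0$, the function $F_c$ has a constant value $\kappa_c$. For each $m\geq1$, Ramsey's theorem gives an infinite set on which every $F_x$ is constant modulo $m$. These residues solve the equations $\bar c=\kappa_c$, $\bar\one=1$ modulo $m$. By (L3) the equations have an integer solution. \eop
\end{proof}

\begin{example}
Let $x$ be binary, let $E=\emptyset$, and let $G$ consist of
\[
c_1=x_{\{1,2\}},\qquad c_2=x_{\{1,3\}}-x_{\{1,2\}},\qquad c_3=x_{\{1,3\}}-2x_{\{2,3\}} .
\]
Take $p(c_1)=2$ and $p(c_2)=p(c_3)=3$. Writing $y$ for the unary symbol $x^2$, the derived system $\Sigma^\uparrow_p$ says that $y_i>0$ and $y_i>2y_j$ for $i<j$. It is feasible, so $\Sigma$ has an integer solution over $\N$; one is $x_{\{i,k\}}=3^{k-i}$ for $i<k$. The derived system itself has no integer solution over $\N$. This is why the recursion must continue over finite chains.
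\end{example}

\begin{lemma}\label{lem:real}
Suppose that all solutions of $\Sigma$ over $\N$ are bounded. Then $\Sigma$ has a solution over $\N$ iff, for some $p$, the system $\Sigma^\downarrow_p$ is feasible and there are reals $\bar x$ such that $\bar c>0$ for $c\in G$ with $p(c)=0$, and $\bar c=0$ for all other $c\in E\cup G$.
\end{lemma}

\begin{proof}
Assume the condition, and define $\alpha$ by~\eqref{eq:build} from solutions $\beta^q$ of $\Sigma^\downarrow_p$. For $c\in E$ we get $\alpha(c_T)=0$. For $c\in G$, regard $\bar c$ as summand $0$ of~\eqref{eq:sum}. If the weights are positive, the summands before $p(c)$ vanish and summand $p(c)$ is positive. Choose $M_0,M_1,\dots>0$ one after the other. Take $M_q$ so small that, for all $c\in G$, all $j>p(c)$ and all $T_1<\dots<T_j=q$, the partial sum up to $j$ is positive. This is possible because there are finitely many such conditions, and in each of them the partial sum up to $j-1$ is already positive. Then $\alpha$ is a solution.

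Conversely, let $\alpha$ be a solution. For $c\in G$ the function $F_c$ is bounded and positive, so $\widetilde F_c\geq0$. By Ramsey's theorem there is an infinite $X\subseteq\N$ such that, for $B\subseteq X$, the sign of $\widetilde F_c(B)$ depends only on $c$ and $|B|$. (The limits are still those taken over $\N$.) Let $p(c)$ be the least size for which this sign is positive; it exists because the sign is positive for size $w$.

The values $\bar x=\widetilde F_x(\emptyset)$ give $\bar c=\widetilde F_c(\emptyset)$ by~\eqref{eq:lim}, and so they are as required. For $n\in X$, define an assignment over $\{q\in X\mid q<n\}$ by
\[
\beta(x^j_A)=\widetilde F_x(A\cup\{n\})-\widetilde F_x(A).
\]
By~\eqref{eq:lim}, $\beta((\partial_jc)_B)=\widetilde F_c(B\cup\{n\})-\widetilde F_c(B)$. This is zero for $c\in E$. For $c\in G$ it is zero if $j<p(c)$ and positive if $j=p(c)$. Hence $\Sigma^\downarrow_p$ is feasible. \eop
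\end{proof}

A \emph{chain formula} of width $w$ is a Boolean combination $\varphi$ of atoms $c\geq0$, over a signature in which some symbols are declared to be integer. A \emph{model} of $\varphi$ is an assignment over $\N$ that respects the declarations and makes $\varphi$ true at every $T\in[\N]^w$.

\begin{theorem}\label{thm:chain}
The existence of a model of a chain formula $\varphi$ of width $w$ can be verified in nondeterministic time polynomial in $|\varphi|$ and $2^w$.
\end{theorem}

\begin{proof}
Split each symbol $x\neq\one$ occurring in $\varphi$ into its integer part $x'$ and its fractional part $x''$. Each form $c$ of $\varphi$ splits as $c'+c''$, where the term in $\one$ goes to $c'$. The values of $c''$ are bounded in absolute value by the $\ell_1$-norm of $c$. By Ramsey's theorem, if there is a model, then there is one in which the following data are the same at all instances: the integer $b_c=\lfloor c''\rfloor$, the sign of $c'+b_c\one$, whether $c''=b_c\one$, and whether $x''=0$.

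Guess these data, with $x''=0$ for the integer symbols. The atom $c\geq0$ is true iff $c'+b_c\one\geq0$, so we can check that the guess makes $\varphi$ true. It remains to solve two systems over $\N$, which share only the symbol $\one$.
\begin{compactenum}
\item[-] The first prescribes the sign of each $c'+b_c\one$. It must be solved in the integers.
\item[-] The second says, according to the guess, that $c''=b_c\one$ or that $b_c\one<c''<(b_c+1)\one$, and that $x''=0$ or that $0<x''<\one$. All its solutions are bounded.
\end{compactenum}
Any solutions of the two systems add up to a model of $\varphi$. Apply Lemmas~\ref{lem:int} and~\ref{lem:real}, guessing the two maps $p$. The conditions on the $\bar x$ are checked by (L1), and the derived systems by Corollary~\ref{cor:feasible}. \eop
\end{proof}

\section{Satisfiability}\label{sec:sat}

We now reduce $\APF$ to chain formulae. A \emph{normal formula} has the shape
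\[
\theta(\uz)\wedge\forall i_1\dots i_w\,\psi .
\]
Here $\uz$ lists the free index variables, and $\theta$ is a conjunction of linear equations. The formula $\psi$ is a Boolean combination of comparisons between index variables, and of linear inequalities between reads of array variables at index variables. Element variables count as arrays of dimension $0$, and some array variables are declared to be integer-valued. Adding dummy variables, we assume that $w$ is at least the dimension of each array.

\begin{lemma}\label{lem:normal}
Every formula of $\APF$ can be turned in polynomial time into an equisatisfiable normal formula.
\end{lemma}

\begin{lemma}\label{lem:small}
From a normal formula of size $n$ one can compute a number $B\leq2^{n^{O(1)}}$ such that, if the formula is satisfiable, then it is satisfiable with all the $\uz$ in $[-B,B]$.
\end{lemma}

\begin{proof}
Take a model, and let $v_0<\dots<v_s$ be the distinct numbers among $0$ and the values of $\uz$. Put $g_l=v_l-v_{l-1}-1$. Once the order type of $(0,\uz)$ is fixed, each variable of $\uz$ is, up to sign, a sum of some of the numbers $g_l+1$. Thus $\theta$ becomes a system of equations of polynomial size, with the solution $g\in\N^s$. Choose a componentwise minimal solution $g'\leq g$. It determines new numbers $v'_0<\dots<v'_s$ and new values of $\uz$. These satisfy $\theta$, and by (L4) they have at most exponential magnitude.

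Since $g'\leq g$, there is a strictly increasing $h:\Z\to\Z$ with $h(v'_l)=v_l$ for all $l$. Replace each array $a$ by $(t_1,\dots,t_k)\mapsto a[h(t_1),\dots,h(t_k)]$. The truth value of $\psi$ at $\ui$ in the new interpretation is its truth value at $h(\ui)$ in the old one. So $\forall\ui\,\psi$ still holds. \eop
\end{proof}

\begin{lemma}\label{lem:fold}
Given a normal formula and values in $[-B,B]$ for $\uz$, one can compute a chain formula $\varphi$ of width $w$ which has a model iff $\forall\ui\,\psi$ is satisfiable with these values. The time needed is polynomial in $|\psi|$ and $(2B+1+2w)^w$.
\end{lemma}

\begin{proof}
An \emph{address} is an integer in $[-B,B]$ or a pair $(\pm,j)$ with $j\in[w]$. For a finite $T\subseteq\N$ with enough elements, an address $d$ denotes an integer $d(T)$, namely $d$ itself in the first case and $\pm(B+1+T_j)$ in the second. The order relation between $d(T)$ and $d'(T)$ does not depend on $T$.

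For a tuple $\ud$ of addresses, let $P(\ud)$ be the set of the $j$ occurring in its pairs. Let $\ud^\circ$ be obtained by replacing each $j$ by its rank in $P(\ud)$, and call $\ud$ \emph{reduced} if $\ud=\ud^\circ$. Every tuple of at most $w$ integers is $\ud(S)$ for exactly one reduced $\ud$ and one $S\in[\N]^{|P(\ud)|}$: the set $S$ consists of the numbers $|t|-B-1$, for the entries $t$ outside $[-B,B]$.

For an array variable $a$ of dimension $k$ and a reduced $k$-tuple $\ud$, take a symbol $a^{\ud}$ of arity $|P(\ud)|$, declared to be integer if $a$ is. The equations $a^{\ud}_S=a[\ud(S)]$ identify the interpretations of the arrays with the assignments over $\N$. For an arbitrary $\ud$ and $T\in[\N]^w$, the entry $a[\ud(T)]$ is the instance at $T$ of the form $a^{\ud^\circ}_{P(\ud)}$.

For each way of substituting addresses for $\ui$ in $\psi$, evaluate the index comparisons and replace the reads by these forms. Let $\varphi$ be the conjunction of the results; only the symbols occurring in it need to be listed. Every $w$-tuple of integers is $\ud(T)$ for some $\ud$ and some $T\in[\N]^w$. Hence $\varphi$ holds at all $T$ iff $\psi$ holds at all $\ui$. \eop
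\end{proof}

\begin{theorem}\label{thm:main}
Satisfiability in $\APF$ is \NEXP-complete. The lower bound holds already for one-dimensional arrays and two quantified indexes with bounded range, without floors and free function symbols.
\end{theorem}

\begin{proof}
Compute a normal formula by Lemma~\ref{lem:normal}. Guess values of $\uz$ within the bound of Lemma~\ref{lem:small} and check $\theta$. Lemma~\ref{lem:fold} gives a chain formula of exponential size and polynomial width, and Theorem~\ref{thm:chain} verifies that it has a model in nondeterministic exponential time.

For the lower bound, let $N$ be a numeral. The formula
\begin{equation}\label{eq:counter}
c[0]=0\ \wedge\ c[N]=N\ \wedge\ \forall i,j\,\bigl(0\leq i<j\leq N\to c[i]+1\leq c[j]\bigr)
\end{equation}
forces $c[i]=i$ for $0\leq i\leq N$. On this interval the element atom $c[j]=c[i]+m$ therefore expresses $j=i+m$, and an exponential tiling problem can be encoded. The encoding is given in the Appendix. \eop
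\end{proof}

In contrast, the original fragment over linear arithmetic is in NP when the number of quantified indexes is fixed~\cite{BMS06}.

\section{When the hypotheses are dropped}\label{sec:other}

Definition~\ref{def:apf} makes sense over any theory $T_E$ of elements: the element terms and atoms are then those of $T_E$, and \ELEM\ is interpreted by a model of $T_E$. Call a formula \emph{range-bounded} if each of its properties has the shape $\forall\ui\,(\bigwedge_ls_l\leq i_l\leq t_l\to\psi)$, where the terms $s_l,t_l$ do not contain $\ui$. Part (i) below shows that the difficulty of the general case lies in the unbounded ranges. Parts (ii) and (iii) are simple versions of the negative answer in~\cite{Bra07}, included to delimit Theorem~\ref{thm:main}; the theory in (ii) follows an idea of~\cite{BGN06}.

\begin{theorem}\label{thm:other}
\begin{compactenum}
\item[{\rm(i)}] If quantifier-free satisfiability modulo $T_E$ is decidable, then so is the satisfiability of range-bounded formulae over $T_E$.
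\item[{\rm(ii)}] There is such a $T_E$ over which the satisfiability of arbitrary formulae is undecidable.
\item[{\rm(iii)}] Over linear arithmetic, satisfiability of range-bounded formulae is undecidable if one equation between an index variable and an element term is allowed.
\end{compactenum}
\end{theorem}

\begin{proof}
(i) Steps 1--4 in the proof of Lemma~\ref{lem:normal} and the proof of Lemma~\ref{lem:small} do not depend on the theory of elements. So only finitely many values of the free index variables of the given formula need to be tried. For each choice, every property becomes a finite conjunction and all indexes become numerals. Reads over writes can then be resolved, and the remaining reads can be replaced by element variables. The result is a quantifier-free formula of $T_E$.

(ii) Take a unary predicate $P_e$ for each Turing machine $e$. Whenever $e$ halts within $n$ steps, let $T_E$ say that $P_e$ has at most $n$ elements. To decide a quantifier-free formula, guess the equalities and the predicates that hold of its variables. If $k>0$ distinct values are put into $P_e$, check that $e$ does not halt within $k-1$ steps. On the other hand,
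\[
\forall i,j\,\bigl(0\leq i<j\to P_e(a[i])\wedge a[i]\neq a[j]\bigr)
\]
is satisfiable iff $e$ never halts.

(iii) In~\eqref{eq:counter} let $N$ be an index variable with $N\geq0$, so that $c[N]=N$ is the mixed equation. Again $c[i]=i$ for $0\leq i\leq N$. Use three further arrays for the control state and the counters of a two-counter machine. Require the initial configuration at $0$, a halting configuration at $N$, and a transition from the configuration at $i$ to that at $j$ whenever $0\leq i<j\leq N$ and $c[j]=c[i]+1$. The formula is satisfiable iff the machine halts. \eop
\end{proof}

\section{Conclusions and further work}\label{sec:conclusions}

We showed that the restriction to positive guards can be removed from the array property fragment over linear arithmetic with free function symbols, provided that indexes and elements are kept apart. The resulting problem is \NEXP-complete for arrays of arbitrary dimension. Ramsey's theorem, ultrafilters and invariant cones occur only in the correctness proof: the algorithm itself makes finitely many guesses and solves finite linear systems.

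By Theorem~\ref{thm:other}, unbounded ranges must be studied separately for each theory of elements, and we have done this only for linear arithmetic. Algebraic data types and strings are natural next cases. Densely ordered indexes would need a different argument, because a model on an infinite subset no longer yields a model on the whole index set. On the practical side, it remains to replace the guessing of the window by a lazy search suitable for an SMT solver.

\begin{thebibliography}{99}

\bibitem{AGS14}
F.~Alberti, S.~Ghilardi, and N.~Sharygina.
Decision procedures for flat array properties.
In {\em Proc. of TACAS}, volume 8413 of {\em LNCS}, pages 15--30. Springer, 2014.

\bibitem{BGLZ24}
P.~Bergstr\"a{\ss}er, M.~Ganardi, A.~W. Lin, and G.~Zetzsche.
Ramsey quantifiers in linear arithmetics.
{\em Proc. ACM Program. Lang.}, 8(POPL):1--32, 2024.

\bibitem{BGN06}
M.~P. Bonacina, S.~Ghilardi, E.~Nicolini, S.~Ranise, and D.~Zucchelli.
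Decidability and undecidability results for Nelson-Oppen and rewrite-based decision procedures.
In {\em Proc. of IJCAR}, volume 4130 of {\em LNCS}, pages 513--527. Springer, 2006.

\bibitem{BGG97}
E.~B\"orger, E.~Gr\"adel, and Y.~Gurevich.
{\em The Classical Decision Problem}. Springer, 1997.

\bibitem{Bra07}
A.~R. Bradley.
{\em Safety Analysis of Systems}. PhD thesis, Stanford University, 2007.

\bibitem{BM07}
A.~R. Bradley and Z.~Manna.
{\em The Calculus of Computation}. Springer, 2007.

\bibitem{BMS06}
A.~R. Bradley, Z.~Manna, and H.~B. Sipma.
What's decidable about arrays?
In {\em Proc. of VMCAI}, volume 3855 of {\em LNCS}, pages 427--442. Springer, 2006.

\bibitem{Cont26}
Continuous reachability in Petri nets with ordered data.
Preprint, arXiv:2612.43040.

\bibitem{DI02}
Z.~Dang and O.~H. Ibarra.
The existence of $\omega$-chains for transitive mixed linear relations and its applications.
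{\em Int. J. Found. Comput. Sci.}, 13(6):911--936, 2002.

\bibitem{ER50}
P.~Erd\H{o}s and R.~Rado.
A combinatorial theorem.
{\em J. London Math. Soc.}, 25:249--255, 1950.

\bibitem{FG93}
P.~C. Fishburn and R.~L. Graham.
Lexicographic Ramsey numbers.
{\em J. Combin. Theory Ser. A}, 62(2):280--298, 1993.

\bibitem{GdM09}
Y.~Ge and L.~de~Moura.
Complete instantiation for quantified formulas in satisfiability modulo theories.
In {\em Proc. of CAV}, volume 5643 of {\em LNCS}, pages 306--320. Springer, 2009.

\bibitem{GNRZ07}
S.~Ghilardi, E.~Nicolini, S.~Ranise, and D.~Zucchelli.
Decision procedures for extensions of the theory of arrays.
{\em Ann. Math. Artif. Intell.}, 50:231--254, 2007.

\bibitem{GHL23}
A.~Ghosh, P.~Hofman, and S.~Lasota.
Orbit-finite linear programming.
In {\em Proc. of LICS}, 2023. Extended version: arXiv:2302.00802.

\bibitem{HIV08}
P.~Habermehl, R.~Iosif, and T.~Vojnar.
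What else is decidable about integer arrays?
In {\em Proc. of FoSSaCS}, volume 4962 of {\em LNCS}, pages 474--489. Springer, 2008.

\bibitem{HL18}
P.~Hofman and S.~Lasota.
Linear equations with ordered data.
In {\em Proc. of CONCUR}, 2018. arXiv:1802.06660.

\bibitem{HVW17}
M.~Horbach, M.~Voigt, and C.~Weidenbach.
On the combination of the Bernays--Sch\"onfinkel--Ramsey fragment with simple linear integer arithmetic.
In {\em Proc. of CADE}, 2017. Extended version: arXiv:1705.08792.

\bibitem{IJS08}
C.~Ihlemann, S.~Jacobs, and V.~Sofronie-Stokkermans.
On local reasoning in verification.
In {\em Proc. of TACAS}, volume 4963 of {\em LNCS}, pages 265--281. Springer, 2008.

\bibitem{KKOT15}
B.~Klin, E.~Kopczy\'nski, J.~Ochremiak, and S.~Toru\'nczyk.
Locally finite constraint satisfaction problems.
In {\em Proc. of LICS}, pages 475--486, 2015.

\bibitem{Pes98}
V.~G. Pestov.
On free actions, minimal flows, and a problem by Ellis.
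{\em Trans. Amer. Math. Soc.}, 350(10):4149--4165, 1998.

\bibitem{Pot91}
L.~Pottier.
Minimal solutions of linear Diophantine systems: bounds and algorithms.
In {\em Proc. of RTA}, volume 488 of {\em LNCS}, pages 162--173. Springer, 1991.

\bibitem{Ram30}
F.~P. Ramsey.
On a problem of formal logic.
{\em Proc. London Math. Soc.}, 30:264--286, 1930.

\bibitem{SS82}
J.~H. Schmerl and S.~G. Simpson.
On the role of Ramsey quantifiers in first order arithmetic.
{\em J. Symb. Log.}, 47(2):423--435, 1982.

\bibitem{Sch86}
A.~Schrijver.
{\em Theory of Linear and Integer Programming}. Wiley, 1986.

\bibitem{Voi17}
M.~Voigt.
The Bernays--Sch\"onfinkel--Ramsey fragment with bounded difference constraints over the reals is decidable.
In {\em Proc. of FroCoS}, 2017.

\bibitem{ZHW14}
M.~Zhou, F.~He, B.-Y. Wang, M.~Gu, and J.~Sun.
Array theory of bounded elements and its applications.
{\em J. Autom. Reasoning}, 52(4):379--405, 2014.

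\end{thebibliography}

\appendix
\section{Appendix}\label{sec:app}

\subsection{Iterated limits}

\noindent\textbf{Lemma~\ref{lem:limits}}
\emph{If $F'(T)=F(T_P)$ for $T\in[\N]^w$, then $\widetilde{F'}(B)=\widetilde F(B_{P\cap[j]})$ for all $j\leq w$ and $B\in[\N]^j$.}

\begin{proof}
We use downward induction on $j$; the case $j=w$ is the definition of $F'$. Let $j<w$, put $A=B_{P\cap[j]}$, and let $n$ exceed all elements of $B$. By induction, $\widetilde{F'}(B\cup\{n\})$ equals $\widetilde F(A\cup\{n\})$ if $j+1\in P$, and it equals $\widetilde F(A)$ otherwise. In both cases, applying $\Lim_n$ gives $\widetilde F(A)$. \eop
\end{proof}

\subsection{Invariant preorders}

\noindent\textbf{Lemma~\ref{lem:lex}}
\emph{For every $H_K$-invariant total preorder $\sqsubseteq$ on $\{T\in[\Q]^w\mid T_R=K\}$ with at least two classes, there are $p\notin R$ and $\lhd\in\{<,>\}$ such that $T_p\lhd T'_p$ implies $T\sqsubset T'$.}

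\begin{proof}
Identify $T$ with the vector of its $m=w-r$ points outside $K$. These vectors form a set $C\subseteq\Q^m$ defined by strict linear inequalities. Call a step $d\in\Q^m$ \emph{short} at $T$ if each $|d_l|$ is less than half of the least distance between two points of $T$. In that case $T+d\in C$, and the $H_K$-orbit of the pair $(T,T+d)$ depends only on the signs of the coordinates of $d$. So the outcome of comparing $T$ with $T+d$ depends only on these signs. Denote it by $\sigma(d)\in\{1,0,-1\}$, where $1$ means $T\sqsubset T+d$ and $0$ means equivalence. We thus have a function $\sigma$ on all of $\Q^m$ which depends only on the signs of the coordinates.

The segment between any $T,T'\in C$ can be cut into equal short steps, since along it the distances between points are bounded below by their minimum at the two ends. By transitivity, the outcome of comparing $T$ with $T'$ is $\sigma(T'-T)$. It follows that $\sigma(-d)=-\sigma(d)$. Considering $T$, $T+\varepsilon d$ and $T+\varepsilon d+\varepsilon d'$ for small $\varepsilon>0$, we also see that $\{d\mid\sigma(d)\geq0\}$ is a cone in $\Q^m$. It is not the whole space, because $\sqsubseteq$ has two classes.

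Let $e_p$ be a unit vector whose absolute value with respect to this cone is largest; then $\sigma(e_p)\neq0$. Suppose that $d_p>0$. Without changing any sign, we may assume that $d_p=1$ and that $|d_l|\leq1/m$ for $l\neq p$. With respect to the cone, $|d-e_p|\leq\frac{m-1}{m}|e_p|<|e_p|$, and hence $\sigma(d)=\sigma(e_p)$. So the position corresponding to this coordinate is as required, with $\lhd$ equal to $<$ if $\sigma(e_p)=1$ and to $>$ otherwise. \eop
\end{proof}

\subsection{Normal form}

\noindent\textbf{Lemma~\ref{lem:normal}}
\emph{Every formula of $\APF$ can be turned in polynomial time into an equisatisfiable normal formula.}

\begin{proof}
Perform the following steps.
\begin{compactenum}
\item Push negations inwards as far as the array properties. Replace each negated property $\neg\forall\ui\,\psi$ by $\neg\psi$, with fresh free variables in place of $\ui$.
\item Starting from the innermost ones, replace each term $wr(a,\ut,e)$ by a fresh array variable $b$, and conjoin the property
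\[
\forall\ui\,\bigl((\ui=\ut\wedge b[\ui]=e)\vee(\ui\neq\ut\wedge b[\ui]=a[\ui])\bigr).
\]
\item Each side of an index atom, and each index argument of a read, is either a quantified variable or a term $t$ without quantified variables. In the second case replace it by a fresh free variable $z$, and put $z=t$ into $\theta$.
\item Rename the quantified variables apart and move all quantifiers to the front. They occur positively, so this gives a single universal block $\ui$.
\item Starting from the innermost ones, replace each occurrence of $\lfloor t\rfloor$ or of $f(t_1,\dots,t_n)$, with $f$ free, by a read $b[\ui]$ of a fresh array. In the first case, declare $b$ to be integer-valued and conjoin $b[\ui]\leq t<b[\ui]+1$. Then add a second copy $\uj$ of the quantifier block. For any two replaced occurrences $f(t_1,\dots,t_n)$ and $f(t'_1,\dots,t'_n)$ of the same symbol, possibly identical, with arrays $b$ and $b'$, conjoin
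\[
\textstyle\bigwedge_l t_l(\ui)=t'_l(\uj)\ \to\ b[\ui]=b'[\uj].
\]
\end{compactenum}
Steps 1--4 clearly preserve satisfiability. A model of the formula before Step~5 gives a model of the result if each new array is interpreted by the term it replaces. Conversely, in a model of the result, the last conjuncts say that the pairs of argument tuples and values recorded for $f$ form a partial function. Extend it arbitrarily to an interpretation of $f$. By induction on terms, every replaced occurrence then has the same value as the corresponding read, at all $\ui$. Each step takes polynomial time. \eop
\end{proof}

\subsection{The lower bound}

We complete the proof of Theorem~\ref{thm:main}. The following problem is \NEXP-complete~\cite{BGG97}. The input is a finite set $D\subseteq\N$ of tiles, two relations $\mathit{Hor},\mathit{Ver}\subseteq D^2$, and tiles $d_0,\dots,d_{n-1}$ with $n\geq1$. The question is whether the $2^n\times2^n$ square can be tiled so that horizontal and vertical neighbors are related by $\mathit{Hor}$ and $\mathit{Ver}$, and the first row begins with $d_0,\dots,d_{n-1}$.

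Put $N=4^n-1$ and write the two relations as disjunctions of conjunctions of equations. Take arrays $\mathit{col}$ and $\mathit{tile}$. Conjoin to~\eqref{eq:counter} the equations $\mathit{col}[0]=0$ and $\mathit{tile}[l]=d_l$ for $l<n$, and the property saying that, for all $0\leq i<j\leq N$:
\begin{compactenum}
\item[-] if $c[j]=c[i]+1$ and $\mathit{col}[i]=2^n-1$, then $\mathit{col}[j]=0$;
\item[-] if $c[j]=c[i]+1$ and $\mathit{col}[i]\neq2^n-1$, then $\mathit{col}[j]=\mathit{col}[i]+1$ and $\mathit{Hor}(\mathit{tile}[i],\mathit{tile}[j])$;
\item[-] if $c[j]=c[i]+2^n$, then $\mathit{Ver}(\mathit{tile}[i],\mathit{tile}[j])$.
\end{compactenum}
In a model we have $c[i]=i$ on $[0,N]$, hence $\mathit{col}[i]=i\bmod 2^n$, and $\mathit{tile}$ lists a tiling row by row. Conversely, every tiling gives a model in this way. The formula has polynomial size, and the argument is the same for integer and for real elements. \eop

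\end{document}
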